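\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Threshold for Topological Minors in Random Simplicial Complexes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A simplicial complex has a complex $K$ as a \emph{topological minor} if it contains a copy of a \emph{subdivision} of $K$. Gundert and Wagner proved that, in the random complex $X^k(n,p)$, the threshold for having the complete $k$-complex on $t$ vertices as a topological minor is $O(n^{-1/k})$, and that it is $\Theta(1/\sqrt n)$ for $k=2$ and $t\geq 10$.

We give short, self-contained proofs of both bounds. The upper bound comes from the fact that a graph has fewer bridges than vertices. The lower bound comes from removing one triangle from a disk, and it holds for all $t\geq 6$.

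\section{Introduction}

One of the classical questions about the binomial random graph $G(n,p)$ is how large $p$ must be for a subdivision of a fixed graph to appear. By a result of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, $p=(1+\epsilon)/n$ suffices \emph{asymptotically almost surely (a.a.s.)}, that is, with probability $1-o(1)$ as $n\to\infty$.

The same question can be asked for the random $k$-dimensional complex $X^k(n,p)$ of Linial, Meshulam and Wallach~\cite{LM,MW}. It is enough to look for subdivisions of the complete $k$-complex $K_t^k$ on $t$ vertices. For $k=2$, Cohen, Costa, Farber and Kappeler~\cite{CCFK} found such subdivisions when $p\geq n^{-1/2+\epsilon}$. Gundert and Wagner~\cite[Theorem~1]{GW} then showed that $p\geq\sqrt[k]{c/n}$ suffices in every dimension $k\geq2$, for some constant $c=c(t,k)$. We prove their theorem in the following explicit form:

\begin{theorem}\label{thm:upper}
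Let $k\geq 2$, $t\geq k+1$ and $c=8\binom{t}{k+1}^2$. If $p\geq\sqrt[k]{c/n}$, then $K_t^k$ is a topological minor of $X^k(n,p)$ with probability at least $1-2^{-\lfloor n/(2t)\rfloor}$.
\end{theorem}

As in~\cite{GW}, we subdivide each $k$-face along a path in an intersection of links, and we reserve a separate set of vertices for each face. The use of such paths goes back to Brown, Erd\H{o}s and S\'os~\cite{BES}; see also Babson, Hoffman and Kahle~\cite{BHK}.

The simplification is in the probabilistic part. The proof in~\cite{GW} controls about $n^k$ link graphs simultaneously. For this it needs the giant component theorem with a strong error bound as well as Chernoff's inequality, and it finds the $t$ vertices of $K_t^k$ afterwards by averaging. We fix these vertices in advance and observe that \emph{disjoint choices succeed independently}. A success probability of $1/2$ is then enough, and this follows from counting bridges. That count is essentially a special case of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}, and we prove it in the manner of Chan~\cite{Chan}. The related principle that most edges of a common link lie on cycles is used for extremal problems by Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} and by Sankar~\cite{Sankar}.

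For $k=2$, Gundert and Wagner~\cite[Theorem~2]{GW} also proved a matching lower bound: for some $c>0$ and all $t\geq 10$, the complex $X^2(n,\sqrt{c/n})$ a.a.s.\ contains no subdivision of $K_t^2$. We obtain this with $c=1/16$ and for the largest possible range of $t$:

\begin{theorem}\label{thm:lower}
Let $t\geq 6$ and $p\leq 1/(4\sqrt n)$. Then $K_t^2$ is a topological minor of $X^2(n,p)$ with probability $O(n^{-4})$.
\end{theorem}

The argument in~\cite{GW} is a first moment computation for a surface of genus~$2$ inside $K_{10}^2$, and it rests on Gao's asymptotic enumeration of triangular maps on surfaces~\cite{Gao}. We compute the first moment for $K_t^2$ itself, so that only disks have to be counted. The estimate needed for disks follows by a short induction from the root-edge deletion used by Tutte~\cite{Tutte} and Brown~\cite{Brown}. No enumeration theorem is required.

Sharp thresholds are known for two related filling problems. Luria and Peled~\cite{LuriaPeled} found the threshold for every $3$-cycle to bound a triangulated disk; their lower bound is a first moment count of disks based on Tutte's formula. Lubetzky and Peled~\cite{LubetzkyPeled} found the threshold for stacked triangulations of a $k$-simplex. Both upper bounds use delicate second moment arguments. Here we aim for short proofs and do not optimize constants.

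\section{Preliminaries}

\paragraph{Simplicial Complexes.}
A \emph{complex} is a finite family of finite sets, its \emph{faces}, that contains all subsets of each of its members. A \emph{$k$-face} is a face with $k+1$ vertices. We write $f_2(Y)$ for the number of $2$-faces, or \emph{triangles}, of a complex $Y$. The faces of $K_t^k$ are the subsets of a $t$-element set with at most $k+1$ elements. The random complex $X^k(n,p)$ is obtained from $K_n^k$, on the vertex set $[n]$, by keeping each $k$-face independently with probability $p$ and keeping all smaller faces.

\paragraph{Subdivisions.}
A complex $K'$ is a \emph{subdivision} of $K$ if the two have geometric realizations with the same underlying set such that each simplex of $K'$ lies in a simplex of $K$. The basic example is \emph{starring} a maximal face $\tau$ at a new vertex $y$: we put $y$ at the barycenter of $\tau$ and replace $\tau$ by the simplices $(\tau\setminus\{v\})\cup\{y\}$, $v\in\tau$, together with their faces. This does not change the boundary of $\tau$.

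A \emph{disk} is a $2$-complex homeomorphic to the closed $2$-dimensional disk; its boundary is a cycle. A subdivision of $K_t^2$ consists of $t$ \emph{branch vertices}, a path for each edge of $K_t^2$, and, for each triangle of $K_t^2$, a disk bounded by the three corresponding paths. No two of these disks share a triangle.

\section{The Upper Bound for Topological Minor Containment}

Throughout this section, $X=X^k(n,p)$ with $k\geq 2$. We first subdivide a single simplex, and then apply this to all $k$-faces of $K_t^k$.

\paragraph{Basic Set-Up.}
Let $\sigma$ and $W$ be disjoint subsets of $[n]$ with $|\sigma|=k+1$. Put $a=\min\sigma$ and $F=\sigma\setminus\{a\}$. We define a graph $\Gamma(\sigma,W)$ on $W\cup\{a,*\}$, where $*$ is an extra symbol. For distinct $x,y\in W\cup\{a\}$,
\begin{itemize}
\item $\{x,y\}$ is an edge if $(F\setminus\{v\})\cup\{x,y\}\in X$ for all $v\in F$;
\item $\{x,*\}$ is an edge if $F\cup\{x\}\in X$.
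\end{itemize}
We say that $W$ \emph{fills} $\sigma$ if $\Gamma(\sigma,W)$ has a path from $a$ to $*$. The name is justified by the following construction, which is the one used in~\cite{GW}.

\begin{lemma}\label{lem:fill}
If $W$ fills $\sigma$, then $X$ contains a subdivision of the simplex $\sigma$ that leaves the boundary of $\sigma$ unchanged and has all its new vertices in $W$.
\end{lemma}

\begin{proof}
Let $a=x_0,x_1,\ldots,x_\ell,*$ be a path. Begin with $\sigma=F\cup\{x_0\}$ and, for $i=1,\ldots,\ell$, star $F\cup\{x_{i-1}\}$ at $x_i$. Step $i$ replaces this face by $F\cup\{x_i\}$ and the faces $(F\setminus\{v\})\cup\{x_{i-1},x_i\}$, $v\in F$. The latter lie in $X$ because $\{x_{i-1},x_i\}$ is an edge. The only other $k$-face left at the end is $F\cup\{x_\ell\}$, which lies in $X$ because $\{x_\ell,*\}$ is an edge.
\end{proof}

\paragraph{Counting Bridges.}
The next lemma is all we need to know about random graphs.

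\begin{lemma}\label{lem:bridge}
Let $G$ be a random graph on $m\geq 2$ vertices whose edges appear independently, each with probability at least $q>0$. Then two given vertices lie in different components with probability at most $2/(qm)$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $G=G(m,q)$. Let $\theta$ be the probability that there is no path from $x$ to $y$ avoiding the edge $\{x,y\}$. It is the same for all pairs $x\neq y$, and it is at least the probability in question. By independence, $\{x,y\}$ is a \emph{bridge} of $G$, meaning an edge that lies on no cycle, with probability $q\theta$. The bridges form a forest, so $\binom m2q\theta\leq m-1$, that is, $\theta\leq 2/(qm)$.
\end{proof}

\paragraph{Random Complexes.}
It remains to try many disjoint sets of $t$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $T=\binom t{k+1}$ and $r=\lfloor n/(2t)\rfloor$. Fix pairwise disjoint sets $A_1,\ldots,A_r,W_1,\ldots,W_T\subseteq[n]$ with $|A_i|=t$ and $|W_j|=\lfloor n/(2T)\rfloor$. List the $(k+1)$-subsets of $A_i$ as $\sigma_{i1},\ldots,\sigma_{iT}$, and call $A_i$ \emph{good} if $W_j$ fills $\sigma_{ij}$ for every $j$. If $A_i$ is good, then the subdivisions given by Lemma~\ref{lem:fill} have unchanged boundaries and disjoint sets of new vertices, so together they form a subdivision of $K_t^k$ in $X$.

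Different edges of $\Gamma(\sigma_{ij},W_j)$ are decided by disjoint sets of $k$-faces, since removing $F$ from such a face leaves $\{x,y\}$ for the edge $\{x,y\}$ and $\{x\}$ for the edge $\{x,*\}$. So the edges are independent, and each has probability at least $p^k\geq 8T^2/n$. The graph has at least $n/(2T)$ vertices, so Lemma~\ref{lem:bridge} gives
\[
\Pr[W_j\text{ does not fill }\sigma_{ij}]\leq 2\cdot\frac{n}{8T^2}\cdot\frac{2T}{n}=\frac1{2T}.
\]
By a union bound over $j$, each $A_i$ is good with probability at least $1/2$.

Every $k$-face used to decide whether $A_i$ is good lies in $A_i\cup W_1\cup\dots\cup W_T$ and has at least $k-1\geq 1$ vertices in $A_i$. Hence no face is used for two values of $i$, and the $r$ events are independent. The probability that no $A_i$ is good is therefore at most $2^{-r}$.
\end{proof}

\section{The Lower Bound for Topological Minor Containment}

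From now on $k=2$. We estimate the expected number of disks with a given boundary, and then multiply these estimates over the triangles of $K_t^2$.

\paragraph{The Expected Number of Disks.}
A disk $D\subseteq K_n^2$ lies in $X^2(n,p)$ with probability $p^{f_2(D)}$. We call this number the \emph{weight} of $D$.

\begin{lemma}\label{lem:disks}
Let $0<p\leq 1/(4\sqrt n)$. The disks in $K_n^2$ bounded by a given cycle of length $b\geq 3$ have total weight at most $(8p)^{b-2}$.
\end{lemma}

\begin{proof}
Let $w_b(h)$ be the total weight of those disks that have at most $h$ triangles. By symmetry it does not depend on which cycle of length $b$ is given. Put $w_b(h)=0$ for $b>n$. Put $w_2(h)=1$, regarding a single edge as a degenerate disk with boundary length~$2$ and no triangles.

Let $D$ be a disk with boundary $v_1\ldots v_b$, where $b\geq3$. Delete the edge $\{v_1,v_b\}$ and the unique triangle $\{v_1,v_b,z\}$ of $D$ that contains it. If $z$ is an interior vertex, what remains is a disk with boundary $v_1\ldots v_bz$. Otherwise $z=v_i$ with $2\leq i\leq b-1$, and what remains are two possibly degenerate disks with boundaries $v_1\ldots v_i$ and $v_i\ldots v_b$. In both cases $z$ and the remaining disks determine $D$. Hence, for $b\geq3$,
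\begin{equation}\label{eq:recursion}
w_b(h+1)\leq np\,w_{b+1}(h)+p\sum_{i=2}^{b-1}w_i(h)\,w_{b+1-i}(h).
\end{equation}

Let $S(h)=\sum_{b\geq2}(8p)^{2-b}w_b(h)$. We show by induction that $S(h)\leq 2$, starting from $S(0)=1$. Multiply \eqref{eq:recursion} by $(8p)^{2-b}$ and sum over $b\geq 3$. If $S(h)\leq2$, this gives
\[
S(h+1)-1\leq 8np^2\bigl(S(h)-1\bigr)+\tfrac18S(h)^2\leq\tfrac12+\tfrac12=1,
\]
which completes the induction. The term $b=2$ of $S(h)$ equals $1$, so every other term is at most $1$. Thus $w_b(h)\leq(8p)^{b-2}$ for all $h$.
\end{proof}

\paragraph{Proof of the Lower Bound on the Threshold.}
We take a union bound over all subdivisions of $K_t^2$ in $K_n^2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each edge $e$ of $K_t^2$, fix the number $s_e\geq 0$ of inner vertices of its path, and let $s=\sum_es_e$. There are at most $n^{t+s}$ choices for the branch vertices and the paths. Once these are chosen, the disk for a triangle $\sigma$ of $K_t^2$ has a prescribed boundary cycle, of length $3+\sum_{e\subset\sigma}s_e$.

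The disks of a subdivision share no triangles, so the subdivision lies in $X^2(n,p)$ with probability equal to the product of their weights. By Lemma~\ref{lem:disks}, the sum of these products over all choices of disks is at most
\[
\prod_\sigma(8p)^{1+\sum_{e\subset\sigma}s_e}=(8p)^{\binom t3+(t-2)s},
\]
since each edge of $K_t^2$ lies in $t-2$ triangles. Summing over the numbers $s_e$, we get
\begin{equation}\label{eq:moment}
\Pr\bigl[K_t^2\text{ is a topological minor of }X^2(n,p)\bigr]
\leq n^t(8p)^{\binom t3}\Bigl(\sum_{j\geq0}\bigl(n(8p)^{t-2}\bigr)^j\Bigr)^{\binom t2}.
\end{equation}
As $K_6^2\subseteq K_t^2$ for $t\geq6$, it suffices to take $t=6$. Since $8p\leq 2/\sqrt n$, for $n>16$ the right-hand side is then at most $2^{20}n^{-4}(1-16/n)^{-15}=O(n^{-4})$.
\end{proof}

\paragraph{Concluding Remarks.}
Theorem~\ref{thm:lower} fails for $t=5$, whatever positive constant replaces $1/4$. Indeed, let $p=\sqrt{c/n}$ with $c>0$ fixed, and let $Z$ count the copies of $K_5^2$ itself in $X^2(n,p)$. Then $\E[Z]=\binom n5p^{10}$ tends to $\mu=c^5/120$. Two distinct copies with a common triangle share three or four vertices, and such pairs contribute $O(n^7p^{19}+n^6p^{16})=o(1)$ to $\E[Z^2]$. By the Cauchy--Schwarz inequality,
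\[
\Pr[Z>0]\geq\frac{\E[Z]^2}{\E[Z^2]}\geq\frac{\mu}{1+\mu}-o(1).
\]
On the other hand, the derivation of \eqref{eq:moment} is valid for $t=5$, and it gives the bound $O((np^2)^5)$ for $p\leq1/(4\sqrt n)$. This tends to $0$ if $p=o(1/\sqrt n)$. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this shows that the threshold for having $K_t^2$ as a topological minor is $\Theta(1/\sqrt n)$ for every $t\geq5$, and that it is not sharp for $t=5$.

Like the argument in~\cite{GW}, our lower bound is specific to dimension two. It does not decide whether $n^{-1/k}$ is the right order of magnitude for $k>2$.

\end{document}
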